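\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\I}{\mathbf 1}

\begin{document}

\title[A short proof of heat kernel estimates for Brox's diffusion]
{A short proof of the quenched and annealed heat kernel estimates for Brox's diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang obtained quenched short-time and annealed large-time bounds for the heat kernel of Brox's diffusion. We give a short proof of both, in a stronger form. The quenched Gaussian bounds hold at all times, with an error of order $t\log^2(2+|x|+|y|)$ in the exponent. The annealed on-diagonal kernel is asymptotic to $1/(2\log^2t)$, in agreement with a calculation in the physics literature. Both results are read off from the logarithmic derivatives of the two monotone solutions of the resolvent equation. No volume estimate, chaining argument or decomposition of the environment into valleys is needed.

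\medskip
\noindent\textbf{Keywords:} Brox's diffusion; heat kernel estimate; Green function; hitting time; Riccati equation

\medskip
\noindent\textbf{MSC 2020:} 60K37; 60J60; 60J35.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
Let $W=\{W(x)\}_{x\in\R}$ be a two-sided standard Brownian motion with $W(0)=0$, defined on a probability space $(\Omega,\Pp)$ with expectation $\Ee$. Brox's diffusion \cite{Brox}, the continuous counterpart of Sinai's walk \cite{Si}, is described formally by
$$
dX(t)=d\beta(t)-\tfrac12\dot W(X(t))\,dt,
$$
where $\beta$ is a Brownian motion independent of $W$; see \cite{HLM} for the meaning of this equation. We define $X$, for fixed $W$, as the diffusion with generator
$$
\mathcal L=\frac12e^{W(x)}\frac{d}{dx}\Big(e^{-W(x)}\frac{d}{dx}\Big).
$$
Its scale function $S(x)=\int_0^xe^{W(u)}\,du$ almost surely maps $\R$ onto $\R$, because $W$ spends an infinite time above $0$ on each half-line. Thus $X$ is recurrent. It can be realized as
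\begin{equation}\label{e:brox}
X(t)=S^{-1}\big(B(T^{-1}(t))\big),\qquad T(t)=\int_0^te^{-2W(S^{-1}(B(s)))}\,ds,
\end{equation}
with $B$ a Brownian motion started from $S(X(0))$ and independent of $W$. We write $\bP^x$ and $\bE^x$ for the quenched law and expectation when $X(0)=x$.

Brox showed that $X(t)$ lives on the scale $(\log t)^2$. Pointwise bounds on the transition density were established by Chen and Wang \cite{CW}. Their proof combines resistance forms and volume estimates with chaining at small times, and with a case analysis of the valleys of $W$ at large times. Later, Wang, Yang and Zhang \cite{WYZ} proved Varadhan asymptotics for a class of diffusions that includes $X$. Along the way they obtained Gaussian bounds on compact sets, with constants depending on the set, by Moser iteration and chaining. Gaussian bounds for distributional drifts with a finite global Sobolev or Besov norm can be found in \cite{PvZ,ZZ}. For Sinai's walk, Devulder \cite{De} proved an annealed local limit theorem by a path decomposition of the potential.

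\subsection{Main results}
Let $p^X(t,x,y)$ be the heat kernel of $X$ with respect to its symmetrizing measure $\mu_X(dy)=e^{-W(y)}\,dy$. The kernel with respect to the Lebesgue measure is then
$$
p(t,x,y)=p^X(t,x,y)\,e^{-W(y)}.
$$
We begin with the quenched bounds.

\begin{theorem}\label{t:q}
There are an absolute constant $C\ge1$ and a random integer $N\ge1$ such that almost surely, for all $t>0$ and $x,y\in\R$,
$$
\frac1{C\sqrt t}\exp\Big(-\frac{C|x-y|^2}{t}-Ct\ell^2\Big)\le p(t,x,y)\le
\frac C{\sqrt t}\exp\Big(-\frac{|x-y|^2}{Ct}+Ct\ell^2\Big),
$$
where $\ell=\max\{N,\log(2+|x|+|y|)\}$.
\end{theorem}

Parts (i) and (ii) of the next statement are \cite[Theorem 1.1]{CW}, and part (iii) is \cite[Corollary 1.2]{CW}.

\begin{corollary}\label{c:q}
Let $\alpha\in(0,1/2)$. There are positive constants $C_1,\dots,C_4$ and positive random variables $C_5,C_6,C_7,R_0$ such that the following hold almost surely, for all $t\in(0,1]$ and $x,y\in\R$.
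\begin{itemize}
\item[(i)] With $L=\log(2+|x|+|y|)$,
\begin{align*}
p^X(t,x,y)&\ge C_1t^{-1/2}e^{W(y)}\exp\Big(-\frac{C_2|x-y|^2}{t}-C_5t^2L^{2/\alpha}\Big),\\
p^X(t,x,y)&\le C_3t^{-1/2}e^{W(y)}\exp\Big(-\frac{C_4|x-y|^2}{t}+C_6t^3L^{3/\alpha}\Big).
\end{align*}
\item[(ii)] If $\max\{|x|,|y|\}>R_0$, then {\rm(i)} holds with non-random constants in place of $C_5$ and $C_6$.
\item[(iii)] We have
$$
C_7^{-1}t^{-1/2}e^{-C_7x^2/t}\le p^X(t,x,0)\le C_7t^{-1/2}e^{-x^2/(C_7t)}.
$$
If $|x|>R_0$, this holds with a non-random constant in place of $C_7$.
\end{itemize}
\end{corollary}

We turn to the annealed kernel at large times.

\begin{theorem}\label{t:a}
Uniformly in $x\in\R$,
$$
\lim_{t\to\infty}(\log t)^2\,\Ee[p(t,x,x)]=\frac12 .
$$
In particular, there is $T_0$ such that for all $\alpha\in(0,1/2)$, $x\in\R$ and $t\ge T_0$,
\begin{equation}\label{e:CW}
\frac1{4(\log t)^2(\log\log t)^{11}}\le\Ee[p(t,x,x)]\le\frac{(\log\log t)^{4+1/(2\alpha)}}{(\log t)^2}.
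\end{equation}
\end{theorem}

The estimate \eqref{e:CW} is \cite[Theorem 1.3]{CW}.

\begin{remark}\label{r:credit}
Several ingredients of the proofs have earlier sources.
\begin{itemize}
\item[(i)] The asymptotic formula in Theorem \ref{t:a} is known in physics \cite{APS,BCGL,CD}. The closest account is that of Comtet and Dean \cite[Sections 2 and 3]{CD}. Up to normalization, it contains the equation \eqref{e:sde}, its equilibrium law and the limit in Proposition \ref{p:a}. The link between hitting times and this stationary diffusion is known as Kotani's formula; see Kawazu and Tanaka \cite{KT}. Section \ref{s:4} is a complete and shortened version of that calculation, and we claim no novelty for the calculation itself. We work on the whole line from the start, so the passage from reflecting intervals to equilibrium, which is argued informally in \cite{CD}, does not arise. Bessel functions and Karamata's theorem are not needed either.
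\item[(ii)] Lemma \ref{l:inv} is a Tauberian inequality of a standard kind, and Lemma \ref{l:loc} is a variant of Kac's inequality for Krein strings (see \cite{KW}). Estimating passage times through their Laplace transforms is familiar from diffusions on fractals (see \cite{BP}). The splitting at the midpoint in Lemma \ref{l:split} is standard, and is also used in \cite[Proposition 3.9]{CW}. All of these are proved below in the form required.
\end{itemize}
\end{remark}

\subsection{Approach}
Fix $\lambda=k^2/2$, and let $m_-$ and $m_+$ be the absolute logarithmic derivatives of the increasing and the decreasing positive solution of $\mathcal L\phi=\lambda\phi$. These two functions determine the Green function on the diagonal and the Laplace transforms of all hitting times. We use two properties of them.

First, $m_\pm(x)$ is within a factor $6$ of its Brownian value $k$ as soon as $W$ stays within $1$ of $W(x)$ on $[x-1/k,x+1/k]$. On $[-R,R]$ this holds for every $k$ above a multiple of $\log R$. The freedom to choose $k$ then gives both Gaussian bounds. It replaces the volume estimates, the exit time estimates and the two chaining arguments of \cite{CW}. Since the Green function and the hitting times involve $W$ only between $x$ and $y$ and within $1/k$ of these points, no localization is needed.

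Second, $m_-(x)$ and $m_+(x)$ are independent and have an explicit law. This replaces the analysis of valleys. In both parts the same inequality, Lemma \ref{l:inv}, leads from the Green function back to the heat kernel.

Section \ref{s:2} contains the two basic lemmas. Theorem \ref{t:q} and Corollary \ref{c:q} are proved in Section \ref{s:3}, and Theorem \ref{t:a} in Section \ref{s:4}. No result of \cite{CW} is used. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line.

\section{Preliminary estimates for the Green function}\label{s:2}

In this section $W$ is any continuous function with $S(\R)=\R$. Put $\tau_y=\inf\{t\ge0:X(t)=y\}$. We recall two facts from the general theory of one-dimensional diffusions; see \cite[Sections 4.6 and 4.11]{IM} and \cite[Part I, Chapter II]{BS}. (The speed measure in \cite{BS} is $2\mu_X$.)

\smallskip
(a) The kernel $p^X$ can be chosen jointly continuous and symmetric, and it satisfies the Chapman--Kolmogorov equation at every point. For each $x$ there is a positive measure $\rho_x$ on $[0,\infty)$ such that
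\begin{equation}\label{e:spec}
p(t,x,x)=\int e^{-t\xi}\,\rho_x(d\xi),\qquad t>0.
\end{equation}
In particular $t\mapsto p^X(t,x,x)$ is non-increasing. By the Cauchy--Schwarz inequality we also have $p^X(t,x,y)^2\le p^X(t,x,x)\,p^X(t,y,y)$.

\smallskip
(b) For $\lambda>0$, the equation $\mathcal L\phi=\lambda\phi$ has a positive increasing solution $\phi_-$ and a positive decreasing solution $\phi_+$, with $\phi_\pm$ and $e^{-W}\phi_\pm'$ of class $C^1$. Set $m_\pm=|\phi_\pm'|/\phi_\pm$. For $x\le y$,
\begin{equation}\label{e:hit}
\bE^x[e^{-\lambda\tau_y}]=\exp\Big(-\int_x^ym_-(u)\,du\Big),\qquad
\bE^y[e^{-\lambda\tau_x}]=\exp\Big(-\int_x^ym_+(u)\,du\Big),
\end{equation}
and the Wronskian formula for the Green function reads
\begin{equation}\label{e:green}
g_\lambda(x):=\int_0^\infty e^{-\lambda t}p(t,x,x)\,dt=\frac2{m_-(x)+m_+(x)}.
\end{equation}

Adding a constant to $W$ changes neither $p$ nor $m_\pm$, and reflecting the line exchanges $m_-$ and $m_+$. From now on $\lambda$ and $k$ are always related by
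$$
\lambda=k^2/2,\qquad k>0.
$$
With $\phi=\phi_-$ and $\psi=k^{-1}e^{-W}\phi'$, the equation $\mathcal L\phi=\lambda\phi$ takes the symmetric form
\begin{equation}\label{e:sys}
\phi'=ke^{W}\psi,\qquad\psi'=ke^{-W}\phi,\qquad\text{and}\qquad m_-=ke^W\psi/\phi .
\end{equation}
Since $\psi\ge0$ and $\psi'>0$, both $\phi$ and $\psi$ are positive and increasing.

\begin{lemma}\label{l:inv}
For all $x\in\R$ and $t,\lambda,\Lambda>0$,
$$
\lambda e^{-\Lambda t}\big(g_\lambda(x)-2g_\Lambda(x)\big)\le p(t,x,x)\le(\lambda+t^{-1})\,g_\lambda(x).
$$
\end{lemma}

\begin{proof}
By \eqref{e:spec}, $g_\lambda(x)=\int(\lambda+\xi)^{-1}\rho_x(d\xi)$. It therefore suffices to integrate the inequalities
$$
\lambda e^{-\Lambda t}\Big(\frac1{\lambda+\xi}-\frac2{\Lambda+\xi}\Big)\le e^{-t\xi}\le\frac1{1+t\xi}\le\frac{\lambda+t^{-1}}{\lambda+\xi},\qquad\xi\ge0.
$$
The first one holds because its left side is negative for $\xi\ge\Lambda$, and is at most $e^{-\Lambda t}$ for $\xi<\Lambda$. The other two are immediate.
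\end{proof}

\begin{lemma}\label{l:loc}
If $|W(u)-W(x)|\le1$ whenever $|u-x|\le1/k$, then $k/6\le m_\pm(x)\le6k$.
\end{lemma}

\begin{proof}
By reflection it is enough to treat $m_-$, and we may assume that $W(x)=0$. Let $a=x-1/k$. By \eqref{e:sys} and the monotonicity of $\phi$ and $\psi$,
$$
\psi(x)\ge\int_a^xke^{-W}\phi\,du\ge e^{-1}\phi(a),\qquad
\phi(x)-\phi(a)=\int_a^xke^{W}\psi\,du\le e\,\psi(x).
$$
Hence $\phi(x)\le2e\,\psi(x)$. Exchanging $(\phi,\psi,W)$ with $(\psi,\phi,-W)$ gives $\psi(x)\le2e\,\phi(x)$. Since $m_-(x)=k\psi(x)/\phi(x)$ and $2e<6$, the claim follows.
\end{proof}

\section{Quenched heat kernel estimates}\label{s:3}

Call $K>0$ \emph{admissible} for an interval $I$ if
$$
|W(u)-W(v)|\le1\qquad\text{whenever }v\in I\text{ and }|u-v|\le1/K.
$$
Theorem \ref{t:q} will follow from a deterministic statement.

\begin{proposition}\label{p:det}
Let $W$ be continuous with $S(\R)=\R$, and let $K$ be admissible for $I$. Then for all $x,y\in I$ and $t>0$,
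$$
\frac1{C\sqrt t}\exp\Big(-\frac{C|x-y|^2}{t}-CK^2t\Big)\le p(t,x,y)\le
\frac C{\sqrt t}\exp\Big(-\frac{|x-y|^2}{Ct}+CK^2t\Big).
$$
\end{proposition}

We keep $W$, $I$ and $K$ fixed until this is proved. By Lemma \ref{l:loc}, \eqref{e:hit} and \eqref{e:green}, for every $k\ge K$ and all $u,v\in I$,
\begin{equation}\label{e:lap}
\frac1{6k}\le g_\lambda(v)\le\frac6k,\qquad e^{-6k|u-v|}\le\bE^u[e^{-\lambda\tau_v}]\le e^{-k|u-v|/6}.
\end{equation}

\subsection{On-diagonal estimates}

\begin{lemma}\label{l:diag}
For all $v\in I$ and $t>0$,
$$
c\,t^{-1/2}e^{-CK^2t}\le p(t,v,v)\le18\,t^{-1/2}e^{K^2t}.
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:inv} with $k=K+t^{-1/2}$ and $\Lambda=(144k)^2/2$. By \eqref{e:lap} we have $g_\Lambda(v)\le1/(24k)$, so $g_\lambda(v)-2g_\Lambda(v)\ge1/(12k)$. Thus
$$
\frac k{24}\,e^{-\Lambda t}\le p(t,v,v)\le\Big(\frac{k^2}2+\frac1t\Big)\frac6k\le9k .
$$
It remains to note that $t^{-1/2}\le k\le2t^{-1/2}e^{K^2t}$ and $\Lambda t\le144^2(K^2t+1)$.
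\end{proof}

\subsection{Off-diagonal estimates}
We first estimate hitting probabilities, and then express the heat kernel through them.

\begin{lemma}\label{l:hit}
For all $u,v\in I$ and $t>0$, with $r=|u-v|$,
$$
c\exp\Big(-\frac{Cr^2}t-CK^2t\Big)\le\bP^u(\tau_v\le t)\le\exp\Big(-\frac{r^2}{72t}+\frac{K^2t}2\Big).
$$
\end{lemma}

\begin{proof}
We have $e^{-\lambda t}\I_{\{\tau_v\le t\}}\le e^{-\lambda\tau_v}\le\I_{\{\tau_v\le t\}}+e^{-\lambda t}$. Taking expectations and using \eqref{e:lap}, we get
$$
e^{-6kr}-e^{-k^2t/2}\le\bP^u(\tau_v\le t)\le e^{k^2t/2-kr/6},\qquad k\ge K.
$$
The choice $k=K+r/(6t)$ gives the upper bound. For the lower bound take $k=K+12r/t+2t^{-1/2}$. Then
$$
\frac{k^2t}2-6kr=\frac t2\,k\Big(k-\frac{12r}t\Big)\ge2,
$$
so $\bP^u(\tau_v\le t)\ge e^{-k^2t/2}$. Finally, $k^2t\le3(K^2t+144r^2/t+4)$.
\end{proof}

\begin{lemma}\label{l:split}
Let $x,y\in\R$, $z=(x+y)/2$ and $t>0$. Then
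\begin{align*}
p^X(2t,x,y)&\ge\bP^x(\tau_y\le t)\,p^X(2t,y,y),\\
p^X(2t,x,y)&\le\big(\bP^x(\tau_z\le t)+\bP^y(\tau_z\le t)\big)\max_{v\in\{x,y,z\}}p^X(t,v,v).
\end{align*}
\end{lemma}

\begin{proof}
By the strong Markov property and the Chapman--Kolmogorov equation, for every $v\in\R$,
\begin{equation}\label{e:sm}
\bE^x\big[p^X(t,X(t),y);\,\tau_v\le t\big]=\bE^x\big[p^X(2t-\tau_v,v,y);\,\tau_v\le t\big].
\end{equation}
The left side is at most $p^X(2t,x,y)$. Taking $v=y$ and using the monotonicity in (a) gives the first bound.

For the second bound we may assume that $x\le y$. Let $M$ denote the maximum in the statement. Split the integral $\int p^X(t,x,u)\,p^X(t,u,y)\,\mu_X(du)$ at $z$ to obtain
$$
p^X(2t,x,y)=\bE^x\big[p^X(t,X(t),y);\,X(t)\ge z\big]+\bE^y\big[p^X(t,X(t),x);\,X(t)<z\big].
$$
Paths are continuous, so in each term the event forces $\tau_z\le t$. By (a), $p^X(s,z,y)\le M$ for all $s\ge t$. Hence \eqref{e:sm} with $v=z$ bounds the first term by $M\,\bP^x(\tau_z\le t)$. With $x$ and $y$ exchanged, it bounds the second by $M\,\bP^y(\tau_z\le t)$.
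\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:det}$]
It is enough to estimate $p(2t,x,y)$. Multiply both inequalities of Lemma \ref{l:split} by $e^{-W(y)}$. The first becomes $p(2t,x,y)\ge\bP^x(\tau_y\le t)\,p(2t,y,y)$, and the lower bound follows from Lemmas \ref{l:diag} and \ref{l:hit}.

For the upper bound let $d=|x-y|$. A point $v$ between $x$ and $y$ is joined to $y$ by at most $\lceil Kd\rceil$ steps of length at most $1/K$, so $W(v)-W(y)\le1+Kd$. Therefore $e^{-W(y)}p^X(t,v,v)\le e^{1+Kd}p(t,v,v)$. Lemma \ref{l:diag}, and Lemma \ref{l:hit} with $r=d/2$, now give
$$
p(2t,x,y)\le36\,t^{-1/2}\exp\Big(-\frac{d^2}{288t}+\frac32K^2t+1+Kd\Big).
$$
Since $Kd\le d^2/(576t)+144K^2t$, the proof is complete.
\end{proof}

We return to the Brownian environment.

\begin{proof}[Proof of Theorem $\ref{t:q}$]
Let $n\ge1$ and $K=32n$. Every $v\in[-e^n,e^n]$ is within $1/K$ of a point $j/K$ with $j\in\mathbb Z$ and $|j|\le Ke^n$. So if $K$ is not admissible for $[-e^n,e^n]$, then for one of these $j$,
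$$
\sup_{|s|\le2/K}|W(j/K+s)-W(j/K)|>\frac12 .
$$
By the reflection principle, each such event has probability at most $4e^{-K/16}=4e^{-2n}$. Since $\sum_n(64ne^n+1)e^{-2n}<\infty$, the Borel--Cantelli lemma gives a random integer $N\ge1$ such that $32n$ is admissible for $[-e^n,e^n]$ for all $n\ge N$.

Given $x$ and $y$, take $n=\lceil\ell\rceil$. Then $n\ge N$ and $x,y\in[-e^n,e^n]$. Apply Proposition \ref{p:det} with $K=32n\le64\ell$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{c:q}$]
Put $R_0=e^N$. We always have $1\le\ell\le2NL$, and $\ell=L$ if $\max\{|x|,|y|\}>R_0$. Since $1/\alpha>2$,
$$
t\ell^2\le1+(t\ell^2)^j\le1+t^j\ell^{j/\alpha},\qquad j=2,3.
$$
Inserting this into Theorem \ref{t:q}, with $j=2$ in the lower bound and $j=3$ in the upper bound, proves (i) and (ii).

For (iii), take $y=0$ and let $C$ be the constant of Theorem \ref{t:q}. There is an absolute constant $C'$ such that, for $t\le1$,
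$$
Ct\ell^2\le CN^2+C\log^2(2+|x|)\le CN^2+C'+\frac{x^2}{2Ct}.
$$
The term $CN^2$ can be omitted when $|x|>R_0$. As $W(0)=0$, this proves (iii).
\end{proof}

\section{Annealed heat kernel estimates for large times}\label{s:4}

\subsection{The averaged Green function}
The goal of this subsection is the following asymptotic formula.

\begin{proposition}\label{p:a}
The quantity $G(\lambda):=\lambda\,\Ee[g_\lambda(x)]$ is finite and does not depend on $x$, and
$$
\lim_{\lambda\downarrow0}\,(\log\lambda)^2\,G(\lambda)=\frac12 .
$$
\end{proposition}

We first identify the law of $m_\pm(x)$; see Remark \ref{r:credit}(i) for the origin of this result.

\begin{lemma}\label{l:law}
For $x\in\R$ and $\lambda>0$, the random variables $U_\pm=4\lambda/m_\pm(x)$ are independent, and each has the density
$$
\frac1{A_\lambda}\,\frac{e^{-u-8\lambda/u}}{u},\quad u>0,\qquad\text{where}\quad A_\lambda=\int_0^\infty e^{-u-8\lambda/u}\,\frac{du}u .
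$$
\end{lemma}

\begin{proof}
By \eqref{e:hit},
$$
m_\pm(x)=-\lim_{h\downarrow0}h^{-1}\log\bE^{x\pm h}[e^{-\lambda\tau_x}].
$$
Up to time $\tau_x$, the process \eqref{e:brox} uses the environment on one side of $x$ only. Hence there is a single measurable functional $F$, depending only on $\lambda$, such that
$$
m_\pm(x)=F\big(\{W(x\pm s)-W(x)\}_{s\ge0}\big).
$$
The two arguments of $F$ are independent standard Brownian motions. So $m_-(x)$ and $m_+(x)$ are independent and have the same law, which does not depend on $x$.

Put $Z=\log(m_-/k)$, and let $\nu$ be the law of $Z(x)$. By \eqref{e:sys}, $Z-W=\log\psi-\log\phi$ is of class $C^1$, with derivative $ke^{-Z}-ke^Z$. In other words,
\begin{equation}\label{e:sde}
dZ(x)=dW(x)-2k\sinh Z(x)\,dx .
\end{equation}
The process $\{Z(x)\}_{x\ge0}$ is adapted to the filtration $\sigma(W(u):u\le x)$, in which $\{W(x)\}_{x\ge0}$ is a Brownian motion. For $f\in C_c^\infty(\R)$, It\^o's formula therefore gives
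$$
0=\Ee[f(Z(1))-f(Z(0))]=\int\Big(\frac12f''(z)-2k\sinh(z)f'(z)\Big)\,\nu(dz).
$$
Thus the distribution $\nu'+4k\sinh(z)\,\nu$ is a constant $b$. Consequently $\nu$ has a density of the form
$$
e^{-4k\cosh z}\Big(a+b\int_0^ze^{4k\cosh s}\,ds\Big).
$$
The integral tends to $\pm\infty$ as $z\to\pm\infty$, so positivity forces $b=0$. Finally, $U_-=2ke^{-Z(x)}$. The substitution $u=2ke^{-z}$ turns $4k\cosh z$ into $u+8\lambda/u$ and $|dz|$ into $du/u$, which gives the stated density.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:a}$]
By \eqref{e:green}, $\lambda g_\lambda(x)=\frac12U_-U_+/(U_-+U_+)$. Lemma \ref{l:law} then yields
$$
G(\lambda)=\frac1{2A_\lambda^2}\int_0^\infty\!\!\int_0^\infty\frac{e^{-u-v}}{u+v}\,e^{-8\lambda/u-8\lambda/v}\,du\,dv .
$$
As $\lambda\downarrow0$, the double integral increases to
$$
\int_0^\infty\!\!\int_0^\infty\frac{e^{-u-v}}{u+v}\,du\,dv=\int_0^\infty e^{-s}\,ds=1 .
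$$
By the symmetry $u\mapsto8\lambda/u$ and the bound $0\le1-e^{-8\lambda/u}\le8\lambda/u$,
$$
A_\lambda=2\int_{\sqrt{8\lambda}}^\infty e^{-u-8\lambda/u}\,\frac{du}u
=2\int_{\sqrt{8\lambda}}^\infty e^{-u}\,\frac{du}u+O(\sqrt\lambda)=\log\frac1\lambda+O(1).
$$
The proposition follows.
\end{proof}

\subsection{Upper and lower bounds}
It remains to average the two inequalities of Lemma \ref{l:inv}.

\begin{proof}[Proof of Theorem $\ref{t:a}$]
Fix $\varepsilon\in(0,1/2)$. In Lemma \ref{l:inv}, choose $\lambda=\varepsilon^2/t$ and $\Lambda=\varepsilon/t$ for the lower bound, and $\lambda=1/(\varepsilon t)$ for the upper bound. Taking expectations, we find that for every $x\in\R$,
$$
e^{-\varepsilon}\Big(G\Big(\frac{\varepsilon^2}t\Big)-2\varepsilon\,G\Big(\frac\varepsilon t\Big)\Big)\le\Ee[p(t,x,x)]\le(1+\varepsilon)\,G\Big(\frac1{\varepsilon t}\Big).
$$
By Proposition \ref{p:a}, $(\log t)^2G(a/t)\to1/2$ as $t\to\infty$, for each fixed $a>0$. After multiplication by $(\log t)^2$, the two outer terms, which do not depend on $x$, therefore tend to $e^{-\varepsilon}(1-2\varepsilon)/2$ and $(1+\varepsilon)/2$. Letting $\varepsilon\downarrow0$ proves the first assertion.

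In particular $1/4\le(\log t)^2\,\Ee[p(t,x,x)]\le1$ for all $x$ and all large $t$. This implies \eqref{e:CW} as soon as $\log\log t\ge1$.
\end{proof}

\end{document}
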